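\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\title[Robin--Neumann gaps]{Robin--Neumann gaps: the error term in the mean value, and unboundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d_n(\sigma)$ be the difference between the $n$-th Robin and Neumann eigenvalues of a planar domain. Rudnick, Wigman and Yesha found the mean value of these gaps and asked whether they can be unbounded. We show that the average of the first $N$ gaps converges at the rate $N^{-1/2}$, and never faster, when the boundary is smooth. With corners we lose a logarithm. We then answer their question: the gaps are unbounded for a generic smooth strictly convex domain, and for certain quadrilaterals with conic sides they exceed $n^{1/6}/(\log n)^2$ infinitely often.
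\end{abstract}

\maketitle

\section{Statement of results}

A \emph{piecewise smooth} domain will mean a bounded, connected Lipschitz domain $\Omega\subset\R^2$ whose boundary $\Gamma$ is a finite union of closed $C^\infty$ arcs. Write $|\Omega|$ for its area, $|\Gamma|$ for its perimeter and $\nu$ for the outer normal. Let $\lambda_0^\sigma\le\lambda_1^\sigma\le\cdots$ be the eigenvalues of
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u+\sigma u=0\ \text{ on }\Gamma .
\]
For $\sigma>0$, Rudnick, Wigman and Yesha \cite{RWY} introduced the Robin--Neumann (RN) gaps
\[
d_n(\sigma)=\lambda_n^\sigma-\lambda_n^0 .
\]

\subsection{The mean value}
By \cite[Theorem 1.1]{RWY}, the gaps have mean value $2\sigma|\Gamma|/|\Omega|$. Frank and Larson \cite{FL} extended this to Lipschitz domains and rough $\sigma$. Neither result has a rate of convergence. On numerical evidence, Bao and Huang \cite{BH} conjectured the rate $N^{-1/d}$ for Schr\"odinger operators on piecewise smooth domains in $\R^d$. We prove this for the Laplacian on smooth planar domains, and show that it is optimal for each of them.

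\begin{thm}\label{thm:mean}
Fix $\sigma>0$. If $\Gamma$ is smooth, then
\[
\frac1N\sum_{n<N}d_n(\sigma)=\frac{2|\Gamma|}{|\Omega|}\,\sigma+O(N^{-1/2}),
\]
and the error is not $o(N^{-1/2})$. If $\Omega$ is piecewise smooth, the formula holds with error $O(N^{-1/2}\log N)$.
\end{thm}

\subsection{Unbounded gaps}
For smooth domains $d_n(\sigma)\ll n^{1/3}$ by \cite[Theorem 1.4]{RWY}, and Question~1.5 of that paper asks for a planar domain with unbounded gaps. The gaps are unbounded for the hemisphere \cite{RW1}, but bounded for rectangles \cite{RWY} and for the equilateral triangle \cite{RW2}. To our knowledge no planar example was known.

Let $\mathcal C$ be the space of bounded convex planar domains with smooth boundary of positive curvature. We identify a domain with its support function $p$. Then $\mathcal C$ is the open set $\{p+p''>0\}$ in $C^\infty(\R/2\pi\mathbb Z)$, and so is a Baire space.

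\begin{thm}\label{thm:generic}
For all $\Omega$ in a dense $G_\delta$ subset of $\mathcal C$, we have
\[
\limsup_{n\to\infty}d_n(\sigma)=\infty\qquad\text{for every }\sigma>0 .
\]
\end{thm}

In particular there are examples arbitrarily $C^\infty$-close to the disk.

\subsection{Power growth}
For small $\ell>0$ put $y_\pm=\sqrt{1+\ell^2/4}\pm\ell/2$ and
\[
Q_\ell=\{\sin(\phi+i\xi):\ 0<\phi<\sqrt\ell,\ \ y_-<\sinh\xi<y_+\}\subset\mathbb C .
\]
This domain has four right angles. It is bounded by two confocal ellipses, a segment of their minor axis, and a confocal hyperbola.

\begin{thm}\label{thm:power}
There is $\ell_0>0$ such that, for all $\ell$ in a dense $G_\delta$ subset of $(0,\ell_0)$ and every $\sigma>0$, the gaps of $Q_\ell$ satisfy
\[
d_n(\sigma)>n^{1/6}/(\log n)^2\qquad\text{for infinitely many }n .
\]
\end{thm}

\subsection{Methods and open cases}
Theorem~\ref{thm:mean} is reduced to a Weyl law at boundary points. Pointwise laws of this kind are due to Ivrii \cite{I2}. We prove the version we need directly, by an approximate complex scaling in the spirit of Jensen, Mourre and Perry \cite{JMP}.

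An eigenfunction with large boundary values need not produce a large gap, because eigenvalues are reordered as $\sigma$ grows. For Theorems~\ref{thm:generic} and~\ref{thm:power} we therefore make many eigenvalues cross one level, using quasimodes along periodic orbits (compare \cite{L}). We then show that few Neumann eigenvalues lie near that level. The idea of excluding such clustering by deforming the domain comes from Hassell's work on the stadium \cite{H}.

We do not settle whether the gaps of the disk itself are unbounded, as expected in \cite{RWY}. We also do not find the optimal growth exponent, or decide whether it is positive for some smooth domain, and we do not remove the logarithm in Theorem~\ref{thm:mean}.

\section{Generalities about the RN gaps}

Let $u_{n,\tau}$ be real orthonormal eigenfunctions with Robin parameter $\tau$, and let $\|\cdot\|_\Gamma$ be the norm of $L^2(\Gamma)$. Each $\lambda_n^\tau$ is continuous and strictly increasing in $\tau$ \cite[Lemma 2.11]{AFK}. By min-max it also depends continuously on $\Omega\in\mathcal C$, and on $\ell$ for $\Omega=Q_\ell$.

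\subsection{Variational formulas}
Let $\Gamma$ be smooth, with arclength $s$ and curvature $\kappa$. Deform it by $x\mapsto x+tY(x)$, while $\tau$ varies linearly in $t$. By analytic perturbation theory $\lambda_n$ is continuous and piecewise analytic in $t$. Hadamard's formula (see \cite{AFK,BW}) states that, off a discrete set of $t$,
\begin{equation}\label{hadamard}
\dot\lambda_n=\dot\tau\|u\|_\Gamma^2+\int_\Gamma (Y\cdot\nu)\big(u_s^2-\lambda_nu^2+(\tau\kappa-\tau^2)u^2\big)\,ds
\end{equation}
for some real normalized eigenfunction $u$.

If such an eigenfunction has eigenvalue $h^{-2}$ and $\tau$ is bounded, then Rellich's identity, with one integration by parts along $\Gamma$, gives
\begin{equation}\label{rellich}
2=\int_\Gamma (x\cdot\nu)(u^2-h^2u_s^2)\,ds+O(h^2)\|u\|_\Gamma^2 .
\end{equation}

\subsection{Crossings}
We say that the index $n$ \emph{crosses} $\lambda$ if $\lambda_n^0\le\lambda\le\lambda_n^\sigma$. The next lemma uses the Dirichlet-to-Neumann map as in Friedlander \cite{F}.

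\begin{lem}\label{lem:cross}
Let $\Gamma$ be smooth and $\lambda>0$. Let $E$ be an $M$-dimensional space of solutions of $\Delta u+\lambda u=0$ on $\R^2$ such that
\[
\|\partial_\nu u+\tfrac\sigma2u\|_\Gamma<\tfrac\sigma2\|u\|_\Gamma\qquad(0\ne u\in E).
\]
Then at least $M$ indices cross $\lambda$.
\end{lem}

\begin{proof}
Suppose first that $\lambda$ is not a Dirichlet eigenvalue. The Dirichlet-to-Neumann map at energy $\lambda$ is self-adjoint with discrete spectrum. By the hypothesis it has at least $M$ eigenvalues in $(-\sigma,0)$. The multiplicity of its eigenvalue $-\tau$ is the number of $n$ with $\lambda_n^\tau=\lambda$, and by strict monotonicity no $n$ occurs for two values of $\tau$. This proves the claim.

In general, apply this case to the functions $u(cx)$ and the energy $c^2\lambda$, and let $c\to1$.
\end{proof}

\section{The mean value}

\subsection{A Weyl law on the boundary}
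Put $e_\tau(x,\mu)=\sum_{\lambda_n^\tau\le\mu^2}u_{n,\tau}(x)^2$.

\begin{prop}\label{prop:weyl}
Suppose that, in the unit disk about $x_0\in\Gamma$, the domain is the region above a smooth graph. Then
\[
e_\tau(x_0,\mu)=\frac{\mu^2}{2\pi}+O(1+\mu).
\]
The constant depends only on bounds for $\tau\ge0$ and for the derivatives of the graph.
\end{prop}

\begin{proof}
\emph{Step 1: a model.} Let $\Pi$ be the upper half-plane. Choose a conformal chart $\Phi$ from a half-disk in $\Pi$ to a neighborhood of $x_0$ in $\Omega$, smooth up to the diameter, with $\Phi(0)=x_0$ and $|\Phi'(0)|=1$. In this chart the problem reads
\[
-\Delta u=\lambda\rho u,\qquad \partial_\nu u+bu=0,
\]
where $\rho=|\Phi'|^2$ and $b=\tau|\Phi'|$. Put $X=x\cdot\nabla$. Cutting off $\rho-1$ and $b$ outside a small half-disk, we obtain a problem on all of $\Pi$ with $b\ge0$ and $|\rho-1|+|X\rho|\le\frac12$. Let $m$ be its spectral measure in $\lambda$, evaluated on the diagonal at the origin. We claim that for large $\lambda$
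\begin{equation}\label{density}
dm(\lambda)=\big(\tfrac1{2\pi}+O(\lambda^{-1/2})\big)\,d\lambda .
\end{equation}

\emph{Step 2: complex scaling.} Let $h=\lambda^{-1/2}$ and $z=1+i\delta$ with $\delta>0$ small. For small $\eps\ge0$ set
\[
W=z\sum_{j=0}^6\frac{(i\eps)^j}{j!}(X+2)^j\rho(hx),\qquad
B=h\sum_{j=0}^6\frac{(i\eps)^j}{j!}(X+1)^jb(hx).
\]
Since $(X+2)\rho\ge1$, we have $\im W\gg\eps+\delta$. Also $B=O(h)$ and $\im B=O(h\eps)$. Hence, for small $h$, the form
\[
\int_\Pi(|\nabla u|^2-W|u|^2)+\int_{\partial\Pi}B|u|^2
\]
has modulus $\gg(\eps+\delta)\|u\|_{H^1}^2$. Its solution operator $(H^1)^*\to H^1$ therefore has norm $O(1/(\eps+\delta))$.

Let $G$ be its Green function with pole at $0$, and define $F$ by
\[
G(x)=-\tfrac1\pi\log|x|+F+o(1)\qquad(x\to0).
\]
Subtracting from $G$ the Neumann Green function of $1-\Delta$ shows that the norms of $G$ in $L^2(\Pi)$ and $L^2(\partial\Pi)$ are $O(1/(\eps+\delta))$. For two pairs of coefficients, the resolvent identity gives
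\begin{equation}\label{resolvent}
F_1-F_2=\int_\Pi(W_1-W_2)G_1G_2-\int_{\partial\Pi}(B_1-B_2)G_1G_2 .
\end{equation}
So the derivative of $F$ in a direction $(\dot W,\dot B)$ is $\int\dot WG^2-\int\dot BG^2$.

For real $\theta$, the function $G(e^\theta x)$ is the Green function for the coefficients $e^{2\theta}W(e^\theta x)$ and $e^\theta B(e^\theta x)$, and its constant term is $F-\theta/\pi$. Thus the derivative of $F$ in the direction $((X+2)W,(X+1)B)$ equals $-1/\pi$. Since
\[
\partial_\eps(W,B)=i\big((X+2)W,(X+1)B\big)+O(\eps^6),
\]
we obtain $\partial_\eps F=-i/\pi+O(\eps^4)$, and so
\begin{equation}\label{scaling}
F(\eps)=F(0)-i\eps/\pi+O(\eps^5).
\end{equation}

\emph{Step 3: comparison with constant coefficients.} Take $\eps=h^{1/5}$ and $k=\sqrt z\,e^{i\eps}$. The coefficients $(k^2,0)$ have Green function $G^0=\frac i2H_0^{(1)}(k|x|)$, for which
\[
\im F^0=\tfrac12-\tfrac\eps\pi+O(\delta),\qquad |G^0|\ll(1+\log_+|x|^{-1})e^{-\eps|x|/2}.
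\]
Taylor's formula gives
\begin{align*}
W-k^2&=hze^{3i\eps}\,\nabla\rho(0)\cdot x+O(h^2|x|^2+\eps^7),\\
B&=he^{i\eps}b(0)+O(h^2|x|+\eps^7).
\end{align*}
Hence $(W-k^2)G^0$ and $BG^0$ have $L^2$ norms $O(h\eps^{-2})$, and $\|G-G^0\|_{H^1}\ll h\eps^{-3}$. In the expression \eqref{resolvent} for $F-F^0$ we may therefore replace $G$ by $G^0$, with error $O(h^2\eps^{-5})=O(h)$. The Taylor remainders contribute $O(h^2\eps^{-4}+\eps^5)=O(h)$. The two leading terms also contribute $O(h)$, because analytic continuation from imaginary $k$ gives
\[
\int_0^\infty r^jH_0^{(1)}(kr)^2\,dr=c_jk^{-j-1}\qquad(\im k>0).
\]
With \eqref{scaling} we conclude that $\im F(0)=\frac12+O(h+\delta)$.

Now $\im F(0)=\im\int(\lambda'-z\lambda)^{-1}dm(\lambda')$. Letting $\delta\to0$, Stieltjes inversion gives \eqref{density}. Keeping $\delta$ fixed bounds the mass of $m$ on bounded intervals.

\emph{Step 4: return to $\Omega$.} Write the spectral measures of $\Omega$ at $x_0$ and of the model at $0$ as even measures $m_1,m_2$ in $\mu=\pm\sqrt\lambda$. By finite propagation speed, their Fourier transforms agree on a fixed interval about $0$. Take an even Schwartz function $\varphi\ge0$ of integral $1$, with $\varphi(0)>0$ and with $\widehat\varphi$ supported in that interval. Then $\varphi*m_1=\varphi*m_2\ll1+|\mu|$. So both measures give mass $O(1+|\mu|)$ to $[\mu,\mu+1]$, and consequently
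\[
m_i([-\mu,\mu])=\int_{-\mu}^\mu\varphi*m_i+O(1+\mu).
\]
The proposition now follows from \eqref{density}.
\end{proof}

\subsection{The error term in Theorem~\ref{thm:mean}}
The sum of the first $N$ eigenvalues is the minimum of the sum of the quadratic form over $N$ orthonormal functions. Testing each of the two problems on the eigenfunctions of the other gives
\begin{equation}\label{sandwich}
\sigma\sum_{n<N}\|u_{n,\sigma}\|_\Gamma^2\le\sum_{n<N}d_n(\sigma)\le\sigma\sum_{n<N}\|u_{n,0}\|_\Gamma^2 .
\end{equation}
Let $\tau\in\{0,\sigma\}$. If $\Gamma$ is smooth, Proposition~\ref{prop:weyl}, applied after a fixed dilation, gives
\begin{equation}\label{integrated}
\int_\Gamma e_\tau(x,\mu)\,ds=\frac{|\Gamma|}{2\pi}\mu^2+O(\mu).
\end{equation}
The Weyl law with sharp remainder for the Dirichlet and Neumann problems \cite{S,I1}, together with bracketing, gives $\lambda_N^\tau=4\pi N/|\Omega|+O(\sqrt N)$. So both sides of \eqref{sandwich} equal $2\sigma|\Gamma|N/|\Omega|+O(\sqrt N)$.

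Now let $\Omega$ be piecewise smooth, and let $x\in\Gamma$ be at distance $r$ from the nearest endpoint of an arc. For $r\ge1/\mu$, dilate by a multiple of $1/r$ and apply Proposition~\ref{prop:weyl}. This gives $e_\tau(x,\mu)=\mu^2/2\pi+O(\mu/r)$. For $r<1/\mu$, the bound $O(1/t)$ on the heat kernel \cite[Lemma 12.1]{HZ} gives $e_\tau(x,\mu)\ll\mu^2$. Hence \eqref{integrated} holds with error $O(\mu\log\mu)$. On Lipschitz domains the Weyl law holds with remainder $O(\sqrt\lambda\log\lambda)$ \cite{NS}, and we conclude as before.

\subsection{Optimality}
Let $\Gamma$ be smooth, put $c=2\sigma|\Gamma|/|\Omega|$, and suppose that $\sum_{n<N}d_n=cN+o(\sqrt N)$. Then $d_n=o(\sqrt n)$. For the heat traces $Z_\tau(t)=\sum e^{-t\lambda_n^\tau}$, Taylor's formula and summation by parts give
\[
Z_0-Z_\sigma=t\sum d_ne^{-t\lambda_n^0}+o(\sqrt t)=ctZ_0+o(\sqrt t)\qquad(t\to0).
\]
The heat coefficients computed by Branson and Gilkey \cite{BG} give
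\begin{align*}
tZ_0&=\frac{|\Omega|}{4\pi}+\frac{|\Gamma|}{8\sqrt\pi}\sqrt t+O(t),\\
Z_0-Z_\sigma&=\frac{\sigma|\Gamma|}{2\pi}+\frac{\sigma}{8\sqrt\pi}\Big(\int_\Gamma\kappa\,ds-2\sigma|\Gamma|\Big)\sqrt t+O(t).
\end{align*}
Thus $\int\kappa\,ds-2\sigma|\Gamma|=2|\Gamma|^2/|\Omega|$. The left side is less than $2\pi$ by Gauss--Bonnet, while the right side is at least $8\pi$ by the isoperimetric inequality. This contradiction completes the proof of Theorem~\ref{thm:mean}.\qed

\section{Generic convex domains}

For a positive integer $D$, let $\mathcal F_D\subset\mathcal C$ be the closed set of domains with $d_n(1/D)\le D$ for all $n$. The gaps increase with $\sigma$, so a domain with bounded gaps for some $\sigma>0$ lies in some $\mathcal F_D$. By Baire's theorem, Theorem~\ref{thm:generic} follows if each $\mathcal F_D$ has empty interior.

Suppose then that, for some $\sigma,D>0$ and a nonempty open set $\mathcal U\subset\mathcal C$,
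\begin{equation}\label{hyp}
d_n(\sigma)\le D\qquad\text{for all $n$ and all }\Omega\in\mathcal U .
\end{equation}
Translating and shrinking $\mathcal U$, we may assume that $0<p\le R$ on $\mathcal U$. Set
\[
B=3D/\sigma,\qquad \eps=(BR)^{-1/2}.
\]
The boundary point with normal $\nu=(\cos\vartheta,\sin\vartheta)$ is $p\nu+p'\nu^\perp$, where $\perp$ denotes rotation by $\pi/2$. We regard functions of $\vartheta$ as functions on the boundary. The \emph{angle} of a reflection is the angle $\theta\in(0,\pi/2]$ between the ray and the tangent line.

\subsection{Periodic orbits near the boundary}
We use a theorem of Kaloshin and Zhang \cite[Theorem 1.1(1) and \S6]{KZ}. Every analytic boundary of positive curvature is the $C^\infty$ limit, as $q\to\infty$, of analytic boundaries with a caustic of rotation number $1/q$. The $q$-th boundary has a regular parametrization $\gamma$ by $\R/\mathbb Z$ for which $(\gamma(s+j/q))_j$ is a periodic billiard orbit for every $s$.

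\begin{lem}\label{lem:orbit}
Some domain in $\mathcal U$ has a smooth family of convex periodic billiard polygons $P_0(s),\dots,P_{q-1}(s)$, with $s$ in an open interval $I\ni0$, such that:
\begin{enumerate}
\item the vertices are listed counterclockwise, and each moves counterclockwise with nonzero speed;
\item if three consecutive reflections of any billiard trajectory take place at points of $\{P_j(0)\}$, then the middle one has angle less than $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Analytic domains are dense, so \cite{KZ} gives a domain in $\mathcal U$ with a family satisfying (1), with $q$ as large as we wish. The angles of each polygon sum to $\pi$ and satisfy $\theta_{j+1}\le\theta_j(1+C\theta_j)$, with $C$ independent of $q$. They are therefore at most $\pi e^{C\pi}/q$. Fix $q$ so that this is less than $\eps$.

Let $H$ be the Hessian of the perimeter at the orbit $s=0$, in the arclength coordinates of the vertices. It is cyclically tridiagonal with $H_{j,j+1}>0$, and it annihilates the vector of speeds $v_j=|P_j'(0)|$. Hence
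\[
\langle H\zeta,\zeta\rangle=-\sum_jH_{j,j+1}v_jv_{j+1}\Big(\frac{\zeta_j}{v_j}-\frac{\zeta_{j+1}}{v_{j+1}}\Big)^2,
\]
which is negative definite on $\{\zeta_0=0\}$. By the implicit function theorem, each $x\in\R^2$ near $P_0(0)$ is the base point of a unique nearby billiard loop with $q-1$ reflections. The loop and its length $\Psi(x)$ depend smoothly on $x$ and on the boundary near the other vertices. The gradient $\nabla\Psi(x)$ is the sum of the two unit vectors pointing to $x$ along the loop, so it is nonzero and bisects the corner at $x$. Also $\Psi$ is constant on $\Gamma$ near $P_0(0)$.

Choose points $P_j^*$ very close to $P_j(0)$ with the following property: for $i,k\ne j$, the corners $P_i^*P_j^*P_k^*$ and $P_{j-1}^*P_j^*P_{j+1}^*$ have the same bisector only if $\{i,k\}=\{j-1,j+1\}$. This is possible because each excluded coincidence is a nontrivial analytic condition on the points.

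For $j\ne0$, perturb the boundary near $P_j(0)$ so that it passes through $P_j^*$, with normal line the bisector of $P_{j-1}^*P_j^*P_{j+1}^*$. The level curve of the new $\Psi$ through $P_0^*$ is $C^\infty$-close to $\Gamma$ on a fixed arc about $P_0(0)$. Using a fixed cutoff in the support function, make the boundary coincide with this curve near $P_0^*$. The loops based on this curve obey the reflection law at their base points, so they are periodic orbits. If the $P_j^*$ are close enough to the $P_j(0)$, the new domain lies in $\mathcal U$, property (1) persists, and the angles stay below $\eps$. Property (2) follows from the choice of the $P_j^*$.
\end{proof}

Let $p$ be the support function of this domain. By compactness, (2) remains true when $\{P_j(0)\}$ is replaced by a union $Z$ of small closed arcs centered at these points. Shrink $I$ so that the arcs $P_j(I)$ are disjoint and lie in $Z$, and let $s$ be arclength on $P_0(I)$.

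Fix a smooth $V\ge0$ that vanishes exactly on $Z$. Fix $T>0$ such that the domains $\Omega_t$ with support function $p-tV$, $0\le t\le T$, lie in $\mathcal U$. All their boundaries contain $Z$.

\subsection{A lower bound for the speed of the eigenvalues}
For a real eigenfunction $u$ with eigenvalue $h^{-2}$ and boundary value $f$, put
\[
S(u)=\int_\Gamma V(f^2-h^2f_s^2)\,ds .
\]

\begin{prop}\label{prop:speed}
There is $A>0$ with the following property. Take a sequence of domains converging in $\mathcal C$ to some $\Omega_t$, normalized real eigenfunctions $u$ on them with Robin parameters in $[0,\sigma]$ and $h\to0$, and numbers $A'\in[A,4A]$. Then eventually
\[
\tfrac34\|f\|_\Gamma^2+A'S(u)\ge B .
\]
\end{prop}

\begin{proof}
We may pass to subsequences. By \eqref{rellich}, $\|f\|_\Gamma\gg1$.

\emph{Step 1: the frequencies of $f$.} Let $\chi(\eta)$ be smooth, zero near $[-1,1]$, and polynomial for large $|\eta|$. Use coordinates $(s,y)$ in a collar, where $y$ is the distance to $\Gamma$. Put $v=\psi(y)\chi(hD_s)u$, where $D=-i\partial$ and $\psi$ is a cutoff equal to $1$ near $0$. Then $v$ satisfies the Robin condition. By elliptic regularity all semiclassical Sobolev norms of $u$ are bounded, so commuting gives $(h^2\Delta+1)v=O(h)$ in $L^2$. Hence
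\[
\|h\nabla v\|^2-\|v\|^2\ll h\|v\| .
\]
The metric is $dy^2+(1-\kappa y)^2ds^2$ with $\kappa>0$, so the support of $\chi$ forces $\|h\nabla v\|^2\ge(1+c)\|v\|^2$ with $c>0$. Thus $\|v\|+\|h\nabla v\|\ll h$, and the trace inequality gives
\[
\|\chi(hD_s)f\|_\Gamma\ll h^{1/2}.
\]
Along a subsequence, $f/\|f\|_\Gamma$ therefore has a semiclassical measure $\mathfrak m$ on $T^*\partial\Omega_t$ which is a probability measure supported in $|\eta|\le1$. Moreover, expectations of semiclassical differential operators converge to the integrals of their symbols. Write $\sqrt{1-\eta^2}=\sin\theta$. By \eqref{rellich},
\begin{equation}\label{limits}
\lim\frac2{\|f\|_\Gamma^2}\le R\int\sin^2\theta\,d\mathfrak m,\qquad
\lim\frac{S(u)}{\|f\|_\Gamma^2}=\int V\sin^2\theta\,d\mathfrak m .
\end{equation}

\emph{Step 2: the measure $\sin\theta\,d\mathfrak m$ is invariant under the billiard map $\beta$.} For a fixed domain this goes back to G\'erard and Leichtnam \cite{GL}; the following argument allows the domain to vary.

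Let $K$ be a monomial in $hD_1$, $hD_2$ and $h(x_1D_2-x_2D_1)$, with principal symbol $a(x,\xi)$. It commutes with $\Delta$, so Green's formula for $Ku$ and $u$ gives
\[
\int_\Gamma(hD_\nu Ku)f\,ds=O(h)\|f\|_\Gamma^2 .
\]
Eliminate the normal derivatives of $u$ using the equation and the boundary condition. To leading order this replaces $(hD_\nu)^2$ by $1-(hD_s)^2$, and odd powers of $hD_\nu$ by zero. With $\xi^\pm=\eta\nu^\perp\pm\sin\theta\,\nu$, we obtain in the limit
\[
\int\big(a(x,\xi^+)-a(x,\xi^-)\big)\sin\theta\,d\mathfrak m=0 .
\]
The functions $\xi_1,\xi_2,x\wedge\xi$ separate oriented lines. By Stone--Weierstrass, $\sin\theta\,d\mathfrak m$ has the same image under the two maps sending $(x,\eta)$ to the line arriving at $x$ and to the line leaving $x$. Both maps are homeomorphisms from $\{|\eta|<1\}$ onto the set of oriented lines meeting $\Omega_t$, and they differ by $\beta$. This proves the invariance.

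\emph{Step 3.} Put $g=V\sin\theta$. By the choice of $Z$ and compactness, there is $c_1>0$, independent of $t\in[0,T]$, such that
\[
g+g\circ\beta+g\circ\beta^{-1}\ge c_1\qquad\text{on }\{\theta\ge\eps\}.
\]
Integrating against the invariant measure gives
\[
\int\sin^2\theta\,d\mathfrak m\le\eps^2+\frac3{c_1}\int V\sin^2\theta\,d\mathfrak m .
\]
Take $A=3BR/(2c_1)$. Then \eqref{limits} gives
\[
\limsup\frac{B-A'S(u)}{\|f\|_\Gamma^2}\le\frac{BR\eps^2}2=\frac12,
\]
which proves the proposition.
\end{proof}

\subsection{Creating many crossings}

\begin{prop}\label{prop:wells}
For every $M$ there are a smooth function $w$ and a sequence $h\to0$ with the following property. For all $t\in[0,T]$, at least $M$ indices cross $h^{-2}$ on the domain $\Omega_{h,t}$ with support function $p-tV+h^2w$.
\end{prop}

\begin{proof}
\emph{Step 1: waves along the sides.} Let the side from $P_j$ to $P_{j+1}$ have length $\ell_j$ and direction $e_j=(\cos\omega_j,\sin\omega_j)$. Let $\theta_j$ be the angle at $P_j$, and put $\rho_j=|P_j'|\sin\theta_j$. Then $e_j^\perp\cdot P_j'=-\rho_j$ and $e_j^\perp\cdot P_{j+1}'=\rho_{j+1}$, so
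\[
\ell_j\omega_j'=\rho_j+\rho_{j+1}>0 .
\]
Choose $S_0$ with $S_0'=e_0\cdot P_0'$, and put $S_{j+1}=S_j+\ell_j$. The reflection law gives $S_j'=e_j\cdot P_j'$ for all $j$. In particular $L=S_q-S_0$ is constant. We restrict $h$ to the sequence on which $e^{iL/h}=i^q$.

For $b\in C_c^\infty(I)$ define
\begin{gather*}
U_j[b](x)=\frac{(-i)^j}{\sqrt{2\pi h}}\int_Ie^{i\phi_j(x,z)/h}\sqrt{\omega_j'(z)}\,b(z)\,dz,\\
\phi_j(x,z)=S_j(z)+e_j(z)\cdot(x-P_j(z)).
\end{gather*}
This solves $(h^2\Delta+1)U=0$ on $\R^2$. We have $\partial_z\phi_j=\omega_j'\,e_j^\perp\cdot(x-P_j(z))$. By convexity, for $x\in\partial\Omega_t$ this vanishes only when $x=P_j(z)$ or $x=P_{j+1}(z)$. There $(\phi_j,\partial_z^2\phi_j)$ equals $(S_j,\omega_j'\rho_j)$ and $(S_{j+1},-\omega_j'\rho_{j+1})$ respectively.

Put
\[
\mathcal B=\frac hi\Big(\partial_\nu+\frac\sigma2\Big),\qquad G_j=(-i)^je^{i\pi/4}e^{iS_j/h}\rho_j^{-1/2},
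\]
so that $G_q=G_0$. By stationary phase, $U_j[b]$ equals $G_j(b+O(h))$ at $P_j(s)$ and $G_{j+1}(b+O(h))$ at $P_{j+1}(s)$. Taking one more term,
\begin{align*}
\mathcal BU_j[b](P_j(s))&=-G_j\sin\theta_j\,\big(b+ihL_j^+b+O(h^2)\big),\\
\mathcal BU_j[b](P_{j+1}(s))&=G_{j+1}\sin\theta_{j+1}\,\big(b-ihL_j^-b+O(h^2)\big).
\end{align*}
Here $L_j^+$ and $L_j^-$ are second order differential operators, independent of $h$ and $t$. Their leading coefficients $1/(2\omega_j'\rho_j)$ and $1/(2\omega_j'\rho_{j+1})$ are positive. Off the two arcs, $U_j[b]$ and its gradient are $O(h^\infty)$ on $\partial\Omega_t$. All these estimates are uniform in $t$.

\emph{Step 2: closing up.} Put $b_0=b$ and $b_{j+1}=b_j-ih(L_j^-+L_{j+1}^+)b$ for $j<q-1$, and let $u=\sum_jU_j[b_j]$. Then $(\partial_\nu+\frac\sigma2)u=O(h)$ on $\partial\Omega_t\setminus P_0(I)$. On $P_0(I)$,
\begin{equation}\label{defect}
(\partial_\nu+\tfrac\sigma2)u=G_0\sin\theta_0\,(\mathcal Lb+O(h)),\qquad u=G_0(2b+O(h)),
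\end{equation}
where $\mathcal L=\sum_j(L_j^++L_j^-)$. Note that $|G_0|^2\sin\theta_0=1$.

Green's formula gives $\im\int(\partial_\nu u+\frac\sigma2u)\bar u\,ds=0$. Letting $h\to0$, we find that $\int\mathcal Lb\,\bar b\,ds$ is real for every $b$. Hence
\[
\mathcal L=\partial\,\alpha\,\partial+i(\alpha_1\partial+\partial\,\alpha_1)+\alpha_2
\]
with real coefficients and $\alpha>0$. If $\psi'=-\alpha_1/\alpha$, then $\mathcal L_0=e^{-i\psi}\mathcal Le^{i\psi}$ has real coefficients.

\emph{Step 3: perturbing the boundary.} Let $w$ be supported in $P_0(I)$. Adding $h^2w$ to the support function moves the boundary point with normal $\nu$ by $h^2Y$, where $Y=w\nu+w'\nu^\perp$. This multiplies the integrand of $U_j$ by $1+ih\,e_j\cdot Y+O(h^2)$. At $P_0$ we have $(e_{q-1}-e_0)\cdot Y=2w\sin\theta_0$. So on $\partial\Omega_{h,t}$ the conclusions of Step~2 hold with $\mathcal L$ replaced by $\mathcal L+\mathcal V$, where $\mathcal V=-2w\sin\theta_0$. We can arrange for $\mathcal V$ to be any real function in $C_c^\infty(I)$.

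Take disjoint closed intervals $I_1,\dots,I_M\subset I$, and smooth functions $f_k$ supported in $I_k$ and positive in its interior. Choose real cutoffs $\chi_k$, compactly supported in the interior of $I_k$, with $\|(1-\chi_k)\mathcal L_0f_k\|\le\frac\sigma2\|f_k\|$. Set
\[
\mathcal V=-\sum_k\chi_k\,\frac{\mathcal L_0f_k}{f_k}.
\]
Since the supports are disjoint, $\|(\mathcal L+\mathcal V)b\|\le\frac\sigma2\|b\|$ on the span of the functions $e^{i\psi}f_k$. For $b$ in this span, \eqref{defect} gives
\[
\|\partial_\nu u+\tfrac\sigma2u\|_\Gamma\le(\tfrac\sigma2+O(h))\|b\|,\qquad \|u\|_\Gamma\ge(2-O(h))\|b\| .
\]
For small $h$, Lemma~\ref{lem:cross} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}
The constants $A$ and $T$ are already fixed. Let $M$ be arbitrary, and take $w$ and small $h$ from Proposition~\ref{prop:wells}, so that all $\Omega_{h,t}$ lie in $\mathcal U$. Write $\lambda_n(\tau,t)$ for their eigenvalues with Robin parameter $\tau$, and set
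\[
\lambda=h^{-2},\qquad\delta=2A\sigma/\lambda,\qquad \mathcal N(t)=\#\{n:\lambda_n(0,t)\le\lambda\}.
\]
For $t\le T-\delta$ consider $F(\tau)=\lambda_n(\tau,t+\delta\tau/\sigma)$ on $[0,\sigma]$. At almost every $\tau$ with $F\in[\lambda/2,2\lambda]$, formula \eqref{hadamard} and Proposition~\ref{prop:speed} give
\[
F'=\big(1+O(\lambda^{-1})\big)\|f\|_\Gamma^2+\frac{2AF}\lambda\,S(u)\ge B .
\]
This holds for all small $h$, uniformly in $n$, $t$ and $\tau$: otherwise we could extract a sequence contradicting the proposition.

Suppose that $\lambda_n(0,t)\ge\lambda-D$. Since $B\sigma=3D$, we get $\lambda_n(\sigma,t+\delta)\ge\lambda+2D$. Then \eqref{hyp} gives $\lambda_n(0,t+\delta)>\lambda$. Therefore
\[
\mathcal N(t+\delta)\le\#\{n:\lambda_n(0,t)<\lambda-D\}.
\]
On the other hand, at least $M$ indices cross $\lambda$ on $\Omega_{h,t}$, and by \eqref{hyp} they satisfy $\lambda-D\le\lambda_n(0,t)\le\lambda$. Hence
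\[
\mathcal N(t+\delta)\le\mathcal N(t)-M .
\]
Iterating, we obtain $M\lfloor T/\delta\rfloor\le\mathcal N(0)$. As $\Omega_{h,0}\to\Omega_0$, min-max and Weyl's law give $\mathcal N(0)\sim|\Omega_0|\lambda/4\pi$. Letting $h\to0$ yields
\[
M\le\frac{A\sigma|\Omega_0|}{2\pi T}.
\]
This is false for large $M$, so \eqref{hyp} is impossible.\qed

\section{Confocal quadrilaterals}

\subsection{Separation of variables}
In the coordinates $(\phi,\xi)$, the metric of $Q_\ell$ is $(\cosh^2\xi-\sin^2\phi)(d\phi^2+d\xi^2)$. On the straight side $\phi=0$ we have $ds\ge d\xi$. So we can only lower the Robin eigenvalues by replacing the boundary term of the quadratic form with $\sigma\int u(0,\xi)^2d\xi$. With $\tau$ in place of $\sigma$, the new problem separates:
\begin{align}
-\Phi''+\lambda\sin^2\!\phi\;\Phi&=E\Phi,&&\Phi'(0)=\tau\Phi(0),\quad\Phi'(\sqrt\ell)=0,\label{trans}\\
-X''-\lambda\cosh^2\!\xi\;X&=-EX,&&X'=0\text{ at both ends}.\label{long}
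\end{align}
For fixed $\lambda$, let $E_k^\tau$ and $G_m$, with $k,m\ge0$, be the increasing sequences of eigenvalues of the two operators on the left. By min-max, the new problem has exactly $\#\{(k,m):E_k^\tau+G_m\le0\}$ eigenvalues up to $\lambda$. Two consequences will be used.
\begin{itemize}
\item The sum $E_k^0+G_m$ is strictly decreasing in $\lambda$, so each pair $(k,m)$ gives exactly one Neumann eigenvalue $\lambda_{k,m}(\ell)$.
\item The number of indices crossing $\lambda$ is at least the number of $k$ for which $E_k^\tau=-G_m$ for some $m$ and some $\tau\in(0,\sigma)$.
\end{itemize}

Since $y_+y_-=1$ and $y_+-y_-=\ell$, integration over the range of $\xi$ gives
\begin{equation}\label{moments}
\int\cosh\xi\,d\xi=\ell,\qquad\int\frac{d\xi}{\cosh\xi}=\omega:=\arctan\frac\ell2,\qquad\int\frac{d\xi}{\cosh^3\xi}=\frac\omega2 .
\end{equation}
Fix $\sigma>0$, and fix $\ell_*\in(0,\ell_0)$ such that $\omega_*=\omega(\ell_*)$ is an integer multiple of $\pi/q$ for some positive integer $q$. Such $\ell_*$ are dense. Constants below may depend on $\sigma$ and $\ell_*$. For large $J$ and integers $j\in[J,2J]$ put
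\[
I_J=[\ell_*,\ell_*+1/J],\qquad\Lambda_j=(\pi j+\omega_*/2+J^{-2/3})^2 .
\]

\subsection{Many crossings}

\begin{lem}\label{lem:many}
For all $\ell\in I_J$ and $j\in[J,2J]$, the number of indices crossing $\lambda=\Lambda_j/\ell^2$ is $\gg J^{1/3}$.
\end{lem}

\begin{proof}
Put $\mu=\sqrt\lambda\asymp J$. Let $1\le k\le c_0J^{1/3}$, with $c_0\le1$ to be chosen, and put $w=4k+1$.

\emph{Step 1: the Neumann eigenvalue.} In the variable $z=\sqrt\mu\,\phi$, the operator in \eqref{trans}, divided by $\mu$, is
\[
H-\frac{z^4}{3\mu}+O(z^6\mu^{-2}),\qquad H=-\partial_z^2+z^2 .
\]
Let $\psi$ be the normalized Hermite function of degree $2k$. Then $H\psi=w\psi$ and $\langle z^4\psi,\psi\rangle=\frac38(w^2+1)$. The equation
\[
(H-w)g=\big(\tfrac13z^4-\tfrac18(w^2+1)\big)\psi
\]
has a solution $g$ that is a combination of at most four even Hermite functions of neighboring degrees, with coefficients $O(w^2)$. The function $\psi+g/\mu$ is then a quasimode with error $O(w^4\mu^{-2})$, and cutting it off near $\phi=\sqrt\ell$ costs $O(\mu^{-\infty})$. So for $\tau=0$ problem \eqref{trans} has an eigenvalue
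\begin{equation}\label{mathieu}
E^0=w\mu-w^2/8+O(1+w^4/\mu).
\end{equation}
These eigenvalues are distinct for distinct $k$. Let $E^\tau$ be the eigenvalue with the same index for the parameter $\tau\in[0,\sigma]$. It is at most the next Neumann eigenvalue, so $E^\tau\asymp k\mu$.

\emph{Step 2: the Robin shift.} Let $\Phi$ be the normalized eigenfunction for $E=E^\tau$. Put $U=\lambda\sin^2\phi$ and $P=\Phi'^2+(E-U)\Phi^2$, so that $P'=-U'\Phi^2\le0$. On the right half of the interval $U-E\gg\lambda$, so $P(\sqrt\ell)$ is exponentially small.

The set $\{U\le E/2\}$ has length $\ll\sqrt E/\mu$, and on it $\Phi^2\le2P(0)/E$. On its complement $U'\gg\mu\sqrt E$, while $\int U'\Phi^2=P(0)+o(1)$. Therefore
\[
1=\int\Phi^2\ll\frac{P(0)+1}{\mu\sqrt E}.
\]
Since $P(0)=(E+\tau^2)\Phi(0)^2$ and $\partial_\tau E^\tau=\Phi(0)^2$, this gives
\begin{equation}\label{shift}
E^\sigma-E^0\gg\sqrt{\mu/k}.
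\end{equation}

\emph{Step 3: the longitudinal phase.} For $0\le E\ll\mu^{4/3}$ put $r=\sqrt{\lambda\cosh^2\xi-E}$. Define the Pr\"ufer angle $\vartheta$ of \eqref{long} by $X'/X=-r\tan\vartheta$, with $\vartheta=0$ at the left endpoint. It satisfies $\vartheta'=r-(r'/2r)\sin2\vartheta$. Let $\Theta(E)$ be its value at the right endpoint. Then $\Theta$ is continuous, and $E$ is one of the numbers $-G_m$ exactly when $\Theta(E)\in\pi\mathbb Z$. Integration by parts and \eqref{moments} give
\[
\Theta(E)=\int r\,d\xi+O(\mu^{-1})=\mu\ell-\frac{\omega E}{2\mu}-\frac{\omega E^2}{16\mu^3}+O(\mu^{-1}).
\]
When we insert \eqref{mathieu}, the two terms in $w^2/\mu$ cancel. This is the reason for requiring $y_+y_-=1$. We are left with
\[
\Theta(E^0)=\mu\ell-\omega/2-2k\omega+O(J^{-1}+k^4J^{-2}).
\]
Let $q$ divide $k$. Since $\omega=\omega_*+O(1/J)$, it follows that
\[
\Theta(E^0)\equiv J^{-2/3}\big(1+O(c_0)\big)\pmod\pi .
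\]
By \eqref{shift}, for large $J$,
\[
\Theta(E^0)-\Theta(E^\sigma)\gg c_0^{-1/2}J^{-2/3}.
\]
The implied constants do not depend on $c_0$. So if $c_0$ is small, $\Theta(E^\tau)\in\pi\mathbb Z$ for some $\tau\in(0,\sigma)$. This holds for $\lfloor c_0J^{1/3}/q\rfloor$ values of $k$.
\end{proof}

\subsection{Few Neumann eigenvalues nearby}

\begin{lem}\label{lem:few}
If $\ell_0$ is small enough, then for $1\le D\le J$ there are $\ell\in I_J$ and $j\in[J,2J]$ with
\[
\#\{n:\Lambda_j-D\le\ell^2\lambda_n^0\le\Lambda_j\}\ll D\log J .
\]
\end{lem}

\begin{proof}
Fix $(k,m)$. Put $\Lambda=\ell^2\lambda_{k,m}$ and $\mathcal E=\ell E_k^0$, and assume $\Lambda\ge1$. By \eqref{trans}, $\mathcal E=\mathcal E(\ell,\Lambda)$ is the $k$-th Neumann eigenvalue of
\[
-\partial_t^2+\Lambda\ell^{-1}\sin^2(\sqrt\ell\,t)\qquad\text{on }(0,1).
\]
In \eqref{long}, substitute $y=\sinh\xi=y_-+\ell v$ and $Y=(1+y^2)^{1/4}X$. We find that $\Lambda=\Psi(\ell,\mathcal E)$ is the $m$-th eigenvalue of
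\[
-\partial_v^2+\frac{\ell\mathcal E}{1+y^2}+\ell^2r_0(y)\quad\text{on }(0,1),\qquad Y'=\frac{\ell y}{2(1+y^2)}Y\ \text{ at }v=0,1,
\]
where $r_0$ is a fixed smooth function.

A normalized eigenfunction satisfies $\max Y^2\ll\|Y\|_{H^1}\ll\sqrt\Lambda$. First order perturbation theory gives, with absolute constants,
\begin{gather*}
\partial_\Lambda\mathcal E=O(1),\qquad\partial_\ell\mathcal E=O(\mathcal E),\qquad\partial_{\mathcal E}\Psi=O(\ell),\\
\partial_\ell\Psi=(\tfrac12+O(\ell))\mathcal E+O(\sqrt\Lambda).
\end{gather*}
Hence, if $\ell_0$ is small,
\[
\frac{d\Lambda}{d\ell}=(\tfrac12+O(\ell))\mathcal E+O(\sqrt\Lambda).
\]
The potential in the first problem is at least $\Lambda t^2/4$. Neumann bracketing at $t=\min(1,3\sqrt{\mathcal E/\Lambda})$ therefore gives $\mathcal E\ge k\sqrt\Lambda$. The second problem gives $\mathcal E\ll\Lambda$ and $m\ll\sqrt\Lambda$ on $I_J$. Thus, for some constant $k_0\ge1$,
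\[
k,m\ll\sqrt\Lambda,\qquad\Big|\frac{d\Lambda}{d\ell}\Big|\ll\Lambda,\qquad\frac{d\Lambda}{d\ell}\gg k\sqrt\Lambda\quad\text{for }k\ge k_0 .
\]

Suppose that $\Lambda$ enters one of the windows $[\Lambda_j-D,\Lambda_j]$ for some $\ell\in I_J$. Then $k,m\ll J$, and $\Lambda\asymp J^2$ varies by $O(J)$ over $I_J$. The $\Lambda_j$ are spaced $\asymp J$ apart, so $\Lambda$ meets $O(1)$ windows. If $k\ge k_0$, it stays in each of them for a proportion $O(D/k)$ of $I_J$. The average over $\ell$ and $j$ of the count in the lemma is therefore
\[
\ll\frac1J\sum_{m\ll J}\Big(k_0+\sum_{k_0\le k\ll J}\frac Dk\Big)\ll D\log J .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}
Take $D=cJ^{1/3}/\log J$ with $c>0$ small, and take $\ell$ and $j$ from Lemma~\ref{lem:few}. By Lemma~\ref{lem:many}, some index $n$ crossing $\Lambda_j/\ell^2$ has $\ell^2\lambda_n^0<\Lambda_j-D$. Weyl's law gives $n\asymp J^2$, so
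\[
d_n(\sigma)>D/\ell^2\gg n^{1/6}/\log n .
\]
We may take $J$ arbitrarily large, and the points $\ell_*$ are dense. Hence, for each integer $N\ge2$, the open set
\[
\{\ell\in(0,\ell_0):\ d_n(1/N)>n^{1/6}/(\log n)^2\text{ for some }n\ge N\}
\]
is dense. Since the gaps increase with $\sigma$, the intersection of these sets has the required property.\qed

\end{document}
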